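# Words of analytic paraproducts with several symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analytic function $g$ on the unit disc induces the paraproducts $M_gf=gf$, $S_gf=\int_0^zf'g$ and $T_gf=\int_0^zfg'$. The bounded products (words) of these operators are known when all the letters have the same symbol. We treat different symbols.

On the Bergman space with weight $e^{-p\varphi}$, where $\varphi$ is a regular convex function of rapid growth, we describe all bounded and all compact operators in the algebra generated by the paraproducts whose symbols satisfy $\log^+M_\infty(r,g)=o(\varphi(r))$. In particular, a word with $n$ letters of type $T$ is bounded if and only if the product of its symbols, with $g'$ in place of $g$ for those $n$ letters, is $O((1+\varphi')^n)$. The growth condition on the symbols is sharp.

On the Hardy space the answer is the opposite. The products $T_gT_h$ reproduce every direct sum of finite rank operators. Hence a conformally invariant family of test functions decides their boundedness only if it controls the norm of every finite rank operator.

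## 1. Introduction

We write $\mathcal H(\mathbb D)$ for the analytic functions on the unit disc, $dA$ for normalized area measure, and $M_\infty(r,g)=\max_{|z|=r}|g(z)|$. The *analytic paraproducts* with symbol $g\in\mathcal H(\mathbb D)$ are
$$
M_gf=gf,\qquad S_gf(z)=\int_0^zf'g\,d\zeta,\qquad T_gf(z)=\int_0^zfg'\,d\zeta .
$$
If $\delta_0f=f(0)$, then $M_g=S_g+T_g+g(0)\delta_0$. An *$N$-letter word* is a product $L=L_1\cdots L_N$ with $L_j\in\{M_{g_j},S_{g_j},T_{g_j}\}$. The symbols $g_1,\dots,g_N$ need not be related.

Single letters were studied in [4, 5] on Hardy and standard Bergman spaces, and in [12] for rapidly decreasing weights. Words with one symbol $g_1=\dots=g_N=g$ were characterized on the classical spaces in [1, 2]; see also [6]. The closest work to ours is that of Cascante, Fàbrega, Pascuas and Peláez [7]. For a smooth rapidly decreasing weight $e^{-2\varphi}$, they prove that a one-symbol word with $N$ letters, $n\ge1$ of them equal to $T_g$, is bounded if and only if $|g|^{N-n}|g'|^n\lesssim(1+\varphi')^n$.

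The case of different symbols is the paraproduct counterpart of Sarason's problem on products of Toeplitz operators [15, 11, 3]. It is a two-weight problem, since one unbounded factor may be compensated by another. Dyadic models were treated in [14]. For analytic paraproducts we know of no earlier characterization on any of these spaces, even for $T_gT_h$.

Throughout, $\varphi\in C^2[0,1)$ is positive, increasing and convex, $\varphi(r)\to\infty$ as $r\to1^-$, and
$$
\sup_{0\le r<1}\frac{\varphi''(r)\varphi(r)}{(1+\varphi'(r))^2}<\infty. \tag{1.1}
$$
This condition appears in [7, Section 3]. It holds for $c(1-r^2)^{-\alpha}$, where $c,\alpha>0$, and for all its iterated exponentials [7, Section 7]. For $0<p<\infty$, the Bergman space $A^p_{\omega_p}$ with $\omega_p=e^{-p\varphi}$ consists of those $f\in\mathcal H(\mathbb D)$ with
$$
\|f\|^p=\int_{\mathbb D}|f(z)|^pe^{-p\varphi(|z|)}\,dA(z)<\infty .
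$$
The essential norm $\|L\|_e$ is the distance from $L$ to the compact operators.

Our symbols are the functions of *minimal type*,
$$
\mathcal E_\varphi=\{g\in\mathcal H(\mathbb D):\log^+M_\infty(r,g)=o(\varphi(r))\text{ as }r\to1^-\}.
$$
This class contains every $g$ with $|g'|\lesssim1+\varphi'$, and every $g$ of polynomial growth. Let $\mathscr A_n$ be the set of operators
$$
Lf(z)=a_0(z)f(z)+\int_0^zK(z,\zeta)f(\zeta)\,d\zeta+f(0)b(z),\qquad K(z,\zeta)=\sum_{j=1}^nu_j(z)v_j(\zeta), \tag{1.2}
$$
with $a_0,b,u_j,v_j\in\mathcal E_\varphi$. Every linear combination of words with symbols in $\mathcal E_\varphi$ belongs to some $\mathscr A_n$, and its form (1.2) is computed by integrating by parts (Proposition 2.2). The remaining *coefficients* of $L$ are
$$
a_k=(-1)^{k-1}\sum_{j=1}^nu_j\,v_j^{(k-1)}\qquad(k\ge1).
$$
Our main result says that the first $n+1$ coefficients decide boundedness and compactness.

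**Theorem 1.1.** *Let $0<p<\infty$, $L\in\mathscr A_n$ and*
$$
X(z)=\max_{0\le k\le n}\frac{|a_k(z)|}{(1+\varphi'(|z|))^k}.
$$
*Then $L$ is bounded on $A^p_{\omega_p}$ if and only if $X$ is bounded. In that case*
$$
\|L\|_e\simeq\limsup_{|z|\to1^-}X(z),
$$
*with constants depending only on $\varphi$, $p$ and $n$.*

For a word, only one coefficient matters.

**Corollary 1.2.** *Let $L=L_1\cdots L_N$ be a word with symbols $g_j\in\mathcal E_\varphi$, exactly $n$ of whose letters are of type $T$. Put*
$$
\sigma_L=\prod_{L_j\text{ of type }T}g_j'\prod_{L_j\text{ of type }M\text{ or }S}g_j .
$$
*Then $L$ is bounded on $A^p_{\omega_p}$ if and only if $|\sigma_L|\lesssim(1+\varphi')^n$. In that case*
$$
\|L\|_e\simeq\limsup_{|z|\to1^-}\frac{|\sigma_L(z)|}{(1+\varphi'(|z|))^n}.
$$

Thus neither $p$ nor the order of the letters plays a role. For one symbol this is the condition found in [7]. The hypothesis on the symbols is sharp: for every $\varphi$ and every $\varepsilon>0$, Corollary 1.2 fails for symbols with $\log M_\infty(r,g)\le\varepsilon\varphi(r)$ (Proposition 7.1).

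On the Hardy space $H^2$ nothing of this kind is true. For $-1<r<1$, let $\phi_r(z)=(z-r)/(1-rz)$, and let $U_r$ be the unitary operator $f\mapsto(f\circ\phi_r)\sqrt{\phi_r'}$. We set $\|F\|_2=\infty$ when $F\notin H^2$.

**Theorem 1.3.** *Let $A_1,A_2,\dots$ be finite rank operators on $H^2$, and let $\varepsilon>0$. There are $g,h\in H^2$ and $r_k\in(0,1)$ such that both $L=T_gT_h$ and $L=M_gT_h$ satisfy*
$$
\|Lf\|_2-\varepsilon\|f\|_2\le\Big(\sum_k\|A_kU_{r_k}^{-1}f\|_2^2\Big)^{1/2}\le\|Lf\|_2+\varepsilon\|f\|_2\qquad(f\in H^2). \tag{1.3}
$$
*Moreover, $L$ is bounded if and only if $\sup_k\|A_k\|<\infty$.*

**Corollary 1.4.** *Let $\mathcal F$ be a subset of the unit ball of $H^2$ which is invariant under all the $U_r$. Suppose that $T_gT_h$ is bounded whenever $\sup_{f\in\mathcal F}\|T_gT_hf\|_2<\infty$. Then*
$$
\|A\|\lesssim\sup_{f\in\mathcal F}\|Af\|_2\qquad\text{for every finite rank operator }A .
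$$
*In particular, the boundedness of $T_gT_h$ cannot be tested on normalized reproducing kernels.*

We do not treat the standard weighted Bergman spaces, and on $A^p_{\omega_p}$ we give no criterion for symbols outside $\mathcal E_\varphi$.

Two steps in the proof of Theorem 1.1 are related to ideas from [7].

- In the radicality estimate [7, Theorem 1.2], one divides by the symbol where it is large, and uses Cauchy's estimate on a disc of natural size where it is small.
- In [7, Sections 5 and 6], a quantity known to be finite is bounded by a fractional power of itself, which is then absorbed.

With several symbols there is no single function to raise to a power. In loose analogy with the first idea, we divide by the Wronskians of $v_1,\dots,v_n$, after lifting them above a threshold by a negligible perturbation. Geometric means, which are limits of means of small powers, then turn local estimates into global ones. The second idea reappears in (5.4).

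The other ingredients are classical. We use the Frobenius factorization of a differential operator [13], Landau's lemma on logarithmic derivatives [16, §3.9], Gronwall estimates along segments as in [10], and the Wiman–Valiron description of a function near a point of maximal growth [9].

Section 2 collects auxiliary results, and Section 3 contains the main kernel estimate. The two halves of Theorem 1.1 are proved in Sections 4 and 5, the latter together with Corollary 1.2. Section 6 deals with the Hardy space, and Section 7 with examples.

In Sections 2–5, the constants $C$ and those implicit in $\lesssim$ and $\simeq$ depend only on $\varphi,p,n$, unless they come from a boundedness hypothesis. The terms $o(1)$ refer to the limit $|a|\to1^-$ or $r\to1^-$. They may depend on $L$, but are uniform in the other variables.

## 2. Auxiliary results

### 2.1. Properties of the function $\varphi$

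Replacing $\varphi(r)$ by $\varphi(r)+r+1$ gives an equivalent norm, preserves $\mathcal E_\varphi$, and turns $1+\varphi'$ into $\varphi'$. So we assume that
$$
\varphi\ge1,\qquad \nu:=\varphi'\ge1,\qquad \varphi\varphi''\le A\nu^2\quad(A\ge1),
$$
and that $X=\max_{k\le n}|a_k|/\nu^k$. We regard $\varphi$ and $\nu$ as radial functions on $\mathbb D$. Integrating $\nu'/\nu\le A\varphi'/\varphi$ gives
$$
\nu(s)/\nu(r)\le(\varphi(s)/\varphi(r))^A\qquad(0\le r\le s<1). \tag{2.1}
$$

**Lemma 2.1.** *There is $c>0$ such that $\rho=c\varphi/\nu$ has the following properties for $\frac12\le|a|<1$.*

a) *$8\rho(a)<1-|a|$, and both $\varphi(z)/\varphi(a)$ and $\nu(z)/\nu(a)$ lie in $[\frac12,2]$ when $|z-a|\le8\rho(a)$.*

b) *$|\nu(z)-\nu(a)|\lesssim\nu(a)|z-a|/\rho(a)$ for the same $z$.*

c) *$\varphi(a)-\varphi(\zeta)\ge\frac12\nu(a)\min\{|a-\zeta|,\rho(a)\}$ for $\zeta\in[0,a]$.*

*Proof.* Let $\kappa=2^{1/A}$, $c=(\kappa-1)/16$ and $r=|a|$. Define $R<1$ by $\varphi(R)=\kappa\varphi(r)$. By (2.1), $\nu\le2\nu(r)$ on $[r,R]$, so $R-r\ge8\rho(r)$. By convexity,
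$$
\varphi(r-8\rho(r))\ge(1-8c)\varphi(r)\ge\varphi(r)/\kappa .
$$
Together with (2.1), this gives a). Part b) follows from a) and $\varphi''\lesssim\nu/\rho$. Part c) follows from a). ∎

In particular, $\nu\rho=c\varphi\to\infty$, $\nu\to\infty$ and $1/\rho\lesssim\nu\lesssim\varphi^A$. Since $M_\infty(r,g')\le M_\infty(r+\rho(r),g)/\rho(r)$, the algebra $\mathcal E_\varphi$ is closed under derivatives. It is also closed under primitives, and it is contained in $A^p_{\omega_p}$.

### 2.2. Operator theoretic results

**Proposition 2.2.** *Let $L\in\mathscr A_n$ and $g\in\mathcal E_\varphi$. Then $M_gL\in\mathscr A_n$ and $T_gL,S_gL\in\mathscr A_{n+1}$. Hence every $N$-letter word with symbols in $\mathcal E_\varphi$ belongs to $\mathscr A_N$.*

*Proof.* The claim about $M_gL$ is clear. Put $V_j=T_gu_j$ and $w=g'a_0-\sum_jV_jv_j$. Integration by parts gives
$$
T_gLf(z)=\int_0^z\Big(\sum_jV_j(z)v_j(\zeta)+w(\zeta)\Big)f(\zeta)\,d\zeta+f(0)\,T_gb(z).
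$$
Finally, $S_gL=M_gL-T_gL-g(0)\delta_0L$ has kernel $\sum_j(gu_j-V_j)(z)v_j(\zeta)-w(\zeta)$, and $\delta_0L$ is a multiple of $\delta_0$. ∎

Clearly $\mathscr A_n+\mathscr A_{n'}\subset\mathscr A_{n+n'}$. The term $f(0)b$ in (1.2) is a bounded operator of rank at most one. So in the proof of Theorem 1.1 we assume that $b=0$, and also that $n\ge1$.

**Lemma 2.3.** *For $f\in\mathcal H(\mathbb D)$, $0\le r<1$ and $\xi\in\mathbb T$, let*
$$
Hf(r\xi)=\int_0^r\nu(s)e^{-(\varphi(r)-\varphi(s))/2}\,|f(s\xi)|e^{-\varphi(s)}\,ds .
$$
*Then $\|Hf\|_{L^p(dA)}\lesssim\|f\|$.*

*Proof.* Define $r_j$ by $\varphi(r_j)=\varphi(0)+j$, and let $d_j=r_j-r_{j-1}$. Convexity and (2.1) give $d_{j+1}\le d_j\le3^Ad_{j+1}$. Put $f_i^*(\xi)=\sup_{s\le r_i}|f(s\xi)|$. For $r_{j-1}\le r\le r_j$,
$$
Hf(r\xi)\lesssim\sum_{i=1}^je^{-(j-i)/2}e^{-i}f_i^*(\xi)\lesssim\max_{1\le i\le j}e^{-(j-i)/4}e^{-i}f_i^*(\xi).
$$
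By the Hardy–Littlewood maximal theorem [8, Theorem 1.9], $\|f_i^*\|_{L^p(\mathbb T)}$ is dominated by the integral mean $M_p(r_i,f)$. Therefore
$$
\|Hf\|_{L^p}^p\lesssim\sum_jd_j\sum_{i\le j}e^{-p(j-i)/4}e^{-pi}M_p^p(r_i,f)\lesssim\sum_{i\ge1}d_{i+1}e^{-pi}M_p^p(r_i,f)\lesssim\|f\|^p. \qquad∎
$$

### 2.3. Estimates of point evaluations

Let $E(r)=\sup\{|f(r)|:\|f\|\le1\}$, so that $|f(z)|\le E(|z|)\|f\|$. By Montel's theorem and Fatou's lemma, there is $f_r$ with $\|f_r\|\le1$ and $f_r(r)=E(r)$. Put
$$
q_r(t)=f_r(tr)/E(r).
$$

**Lemma 2.4.** *As $r\to1^-$ we have $\log E(r)=\varphi(r)+O(\log\varphi(r))$ and*
$$
|q_r(t)|\lesssim e^{-\frac34(\varphi(r)-\varphi(tr))}\qquad(0\le t\le1), \tag{2.2}
$$
$$
\nu(r)^k\int_0^1\frac{(1-t)^{k-1}}{(k-1)!}\,q_r(t)\,dt\to1\qquad(k\in\mathbb N). \tag{2.3}
$$

*Proof.* The sub-mean value inequality on $D(r,1/\nu(r))$ gives $E\lesssim\nu^{2/p}e^\varphi$. For the lower bound, let $x=r\nu(r)$. The concave function $s\mapsto x\log s-\varphi(s)$ has its maximum at $s=r$. Hence $\|z^{\lceil x\rceil}\|\le r^xe^{-\varphi(r)}$, and so $E(r)\ge re^{\varphi(r)}$. This proves the first claim.

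Fix $0<\delta<1$. By Lemma 2.1 b), the increments of $\log E$ over $[r-\delta\rho,r]$ and over $[r,r+\delta\rho]$ are both
$$
\delta\rho\nu\,(1+O(\delta))+O(\log\varphi),
$$
and $\log\varphi=o(\rho\nu)$. By the three circles theorem, $\log E$ is a convex function of $\log r$. Since $\delta$ is arbitrary, the one-sided derivatives of $\log E$ are $(1+o(1))\nu(r)$.

Now $|q_r(t)|\le E(|t|r)/E(r)$, which gives (2.2). It also gives
$$
|q_r(1-s/\nu(r))|\le e^{-\operatorname{Re}s+o(1)},
$$
locally uniformly in $s\in\mathbb C$. Since $q_r(1)=1$, normal families and the maximum principle show that $q_r(1-s/\nu(r))\to e^{-s}$.

Substitute $t=1-s/\nu(r)$ in (2.3). By (2.2) and Lemma 2.1 c), we have $|q_r|\lesssim e^{-3rs/8}$ when $rs\le c\varphi(r)$. The remaining range contributes $O(\nu^ke^{-3c\varphi/8})=o(1)$. Dominated convergence finishes the proof. ∎

## 3. Kernels of finite rank

**Lemma 3.1.** *Let $m\ge1$, and let $W$ be analytic on $\overline D(a,8\rho)$, with $|W|\le e^m$ and $|W(a)|\ge e^{-m}$. There is $\Lambda:D(a,3\rho)\to(0,\infty]$ such that*
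$$
\int_{D(a,3\rho)}\Lambda\,dA\lesssim m\rho,\qquad |(W'/W)^{(j-1)}|\le\Lambda^j\quad(1\le j\le n),
$$
*and $\Lambda(z)\ge1/|z-b|$ for every zero $b$ of $W$ in $D(a,3\rho)$.*

*Proof.* By Jensen's formula, $W$ has $O(m)$ zeros $b_i$ in $D(a,4\rho)$. Let $G=W/\prod(z-b_i)$. On $|z-a|=8\rho$ we have $|z-b_i|\ge|a-b_i|$, so $|G/G(a)|\le e^{2m}$ on the whole disc.

Apply the Borel–Carathéodory inequality to $\log(G/G(a))$ on $D(a,4\rho)$. It gives $|(\log G)^{(j)}|\lesssim m/\rho^j$ on $D(a,3\rho)$. Since $x\mapsto x^{1/j}$ is subadditive, we may take
$$
\Lambda(z)=C\Big(\frac m\rho+\sum_i\frac1{|z-b_i|}\Big). \qquad∎
$$

Fix $L\in\mathscr A_n$ and $\frac12\le|a|<1$. From now on, $\nu$ and $\rho$ without an argument mean $\nu(a)$ and $\rho(a)$. Define $m=m(a)$ by
$$
e^m=e+\nu+\max_{j\le n,\ i\le n}\big(M_\infty(|a|+8\rho,u_j)+M_\infty(|a|+8\rho,v_j^{(i)})\big).
$$
Then
$$
m\to\infty,\qquad m=o(\varphi(a)),\qquad m/\rho=o(\nu). \tag{3.1}
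$$
The Taylor polynomial of $K(z,\cdot)$ of degree $n-1$ at the point $z$ is
$$
P(z,\zeta)=\sum_{k=1}^na_k(z)\frac{(z-\zeta)^{k-1}}{(k-1)!}.
$$
We have $|K|+|P|\lesssim e^{2m}$ when $|z|,|\zeta|\le|a|+8\rho$. The next estimate is much finer, and it is the key to both halves of Theorem 1.1.

**Proposition 3.2.** *There is $\Lambda:D(a,3\rho)\to(0,\infty]$ with $\int_{D(a,3\rho)}\Lambda\,dA\lesssim m\rho$ such that, for all $z,\zeta\in D(a,3\rho)$,*
$$
|K(z,\zeta)-P(z,\zeta)|\le C\nu\,(X(z)+e^{-m})\,e^{\nu|z-\zeta|/16}\,(\Gamma(z,\zeta)-1), \tag{3.2}
$$
*where*
$$
\Gamma(z,\zeta)=\Big(1+\frac{\Lambda(z)}\nu\Big)^n\exp\int_{[z,\zeta]}\Lambda(w)\,|dw| .
$$

*Proof. Step 1: the threshold.* For $|t|=e^{-2m}$, put $\tilde v_j(z)=v_j(z)+tz^{j-1}/(j-1)!$. Let $W_k$ be the Wronskian of $\tilde v_1,\dots,\tilde v_k$, and let $W_0=1$. Then $|W_k|\le e^{Cm}$ on $\overline D(a,8\rho)$.

The Wronskian of $1,z,\dots,z^{k-1}/(k-1)!$ equals $1$. Hence $\prod_{k\le n}W_k(a)$ is a monic polynomial in $t$ of degree $n(n+1)/2$. We may therefore fix $t$ so that this product has modulus at least $e^{-n(n+1)m}$. Then $|W_k(a)|\ge e^{-Cm}$ for every $k$.

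Let $\Lambda$ be the sum of the functions which Lemma 3.1 assigns to $W_1,\dots,W_n$, and put
$$
\lambda_k=W_k'/W_k-W_{k-1}'/W_{k-1}.
$$
Then $|\lambda_k^{(j-1)}|\le\Lambda^j$ for $1\le j,k\le n$. We may assume that $\Gamma(z,\zeta)<\infty$, so that no $W_k$ vanishes on $[z,\zeta]$.

Fix $z$, and let $y=\sum_ju_j(z)\tilde v_j$. Let $\pi$ be the Taylor polynomial of $y$ of degree $n-1$ at $z$. The difference $y-K(z,\cdot)$ is a polynomial of degree less than $n$, whose derivatives are at most $ne^{-m}$ on $\mathbb D$. Consequently
$$
y-\pi=K(z,\cdot)-P(z,\cdot),\qquad |y^{(i)}(z)|\lesssim\nu^{i+1}(X(z)+e^{-m})\quad(i<n). \tag{3.3}
$$

*Step 2: factorization.* For an analytic function $F$, put $F_0=F$ and $F_k=F_{k-1}'-\lambda_kF_{k-1}$. Then
$$
F_k=W(\tilde v_1,\dots,\tilde v_k,F)/W_k .
$$
Indeed, by induction on $k$, both sides are monic differential operators of order $k$ which annihilate $\tilde v_1,\dots,\tilde v_k$. In particular $y_n=0$.

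Moreover, $y_k=y^{(k)}+\sum_{i<k}c_{k,i}y^{(i)}$, where $c_{k,i}$ is a polynomial in the functions $\lambda_l^{(j-1)}$. It is homogeneous of weight $k-i$ when $\lambda_l^{(j-1)}$ is given weight $j$. Hence $|c_{k,i}|\lesssim\Lambda^{k-i}$.

Let $\theta=\nu/16$. Consider the vectors $\mathbf y=(\theta^{-k}y_k)_{k=0}^{n-1}$ and $\mathbf p=(\theta^{-k}\pi^{(k)})_{k=0}^{n-1}$, with the maximum norm. If $B=C\nu(X(z)+e^{-m})$ with $C$ large enough, then (3.3) gives
$$
|\mathbf p(z)|\le B,\qquad |\mathbf y(z)-\mathbf p(z)|\le B\big((1+\Lambda(z)/\nu)^n-1\big).
$$

*Step 3: Gronwall's inequality.* If $\mathsf N$ denotes the nilpotent shift matrix, then
$$
\mathbf p'=\theta\mathsf N\mathbf p,\qquad \mathbf y'=\big(\theta\mathsf N+\operatorname{diag}(\lambda_1,\dots,\lambda_n)\big)\mathbf y .
$$
Parametrize $[z,\zeta]$ by the distance $s$ to $z$. Then $|\mathbf p|\le Be^{\theta s}$, and $\Delta=|\mathbf y-\mathbf p|$ satisfies
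$$
\Delta'\le\theta\Delta+\Lambda(\Delta+Be^{\theta s})\qquad\text{a.e.}
$$
So the logarithmic derivative of $\Delta e^{-\theta s}+B$ is at most $\Lambda$. At the endpoint $\zeta$ this gives $\Delta e^{-\theta s}+B\le B\,\Gamma(z,\zeta)$. The first component of $\mathbf y-\mathbf p$ is $K-P$, and (3.2) follows. ∎

## 4. Proof of Theorem 1.1: the upper estimate

Put $X^*(a)=\sup_{D(a,\rho)}X$. By Lemma 2.1 a), $X^*$ and $X$ have the same upper limit at the boundary.

**Proposition 4.1.** *For $|a|$ close to $1$ and $\zeta\in[0,a]$,*
$$
|K(a,\zeta)|\le C\,(X^*(a)+o(1))\,\nu(\zeta)\,e^{(\varphi(a)-\varphi(\zeta))/2}.
$$

*Proof.* Let $|w|\le\rho$ and $z\in D(a,\rho)$. Since $|P(z,z+w)|\lesssim\nu X(z)e^{\nu|w|/16}$, estimate (3.2) gives
$$
\log|K(z,z+w)|\le\log\big(C\nu(X^*(a)+e^{-m})\big)+\frac{\nu|w|}{16}+\frac{n\Lambda(z)}\nu+|w|\int_0^1\Lambda(z+\tau w)\,d\tau .
$$
The left-hand side is subharmonic in $z$, and we average over $D(a,\rho)$. By (3.1), the average of the last two terms is $o(1)(1+\nu|w|)$. Therefore
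$$
|K(a,a+w)|\le C\nu\,(X^*(a)+e^{-m})\,e^{\nu|w|/8}. \tag{4.1}
$$

Now let $\zeta\in[0,a]$ and $d=\varphi(a)-\varphi(\zeta)$. We use Lemma 2.1 c).

- If $|a-\zeta|\le\rho$, then $\nu|a-\zeta|/8\le d/4$, and (4.1) applies.
- If $|a-\zeta|>\rho$, then $d\ge c\varphi(a)/2$, so $|K(a,\zeta)|\lesssim e^{2m}=o(1)e^{d/4}$.

In both cases $|K(a,\zeta)|\le C\nu(X^*(a)+o(1))e^{d/4}$. Finally, (2.1) and $\varphi\ge1$ give $\nu\le\nu(\zeta)(1+d)^A\lesssim\nu(\zeta)e^{d/4}$. ∎

Assume that $X$ is bounded. Since $|a_0|\le X$, Proposition 4.1 gives
$$
|Lf(a)|e^{-\varphi(a)}\le C\,(X^*(a)+o(1))\big(|f(a)|e^{-\varphi(a)}+Hf(a)\big).
$$
Let $\gamma>\limsup X$. By Lemma 2.3, there is $r<1$ such that
$$
\int_{|z|>r}|Lf|^pe^{-p\varphi}\,dA\lesssim\gamma^p\|f\|^p. \tag{4.2}
$$
On $|z|\le r$ we have $|Lf|\le C_{L,r}M_\infty(r,f)$. Hence $L$ is bounded.

For $0<\tau<1$, the dilation $D_\tau f(z)=f(\tau z)$ is a compact contraction. As $\tau\to1^-$, we have $M_\infty(r,f-D_\tau f)\to0$ uniformly for $\|f\|\le1$. Applying (4.2) to $f-D_\tau f$, we obtain
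$$
\|L\|_e\le\limsup_{\tau\to1^-}\|L-LD_\tau\|\lesssim\gamma .
$$
Thus $\|L\|_e\lesssim\limsup X$.

## 5. Proof of Theorem 1.1: the lower estimate, and proof of Corollary 1.2

Assume that $L$ is bounded, and fix $\gamma>\|L\|_e$. We first show that $X\lesssim\gamma$ on most of each disc $D(a,\rho)$. Then we remove the exceptional set by absorption.

### 5.1. Test functions

Polynomials are dense in $A^p_{\omega_p}$ and $E(r)\to\infty$. So $|F(z)|=o(E(|z|))$, uniformly for $F$ in a compact subset of $A^p_{\omega_p}$. Choose a compact operator $Q$ with $\|L-Q\|<\gamma$. It follows that $|Lf(z)|\le\gamma E(|z|)$ whenever $\|f\|\le1$ and $|z|$ is close to $1$.

Consider the analytic function
$$
B_r(z)=a_0(z)+z\int_0^1K(z,tz)\,q_r(t)\,dt .
$$
If $z=r\xi$ with $\xi\in\mathbb T$, and $f(\zeta)=f_r(\bar\xi\zeta)$, then $Lf(z)=E(r)B_r(z)$. By the maximum principle, for $r$ close to $1$,
$$
|B_r(z)|\le\gamma\qquad(|z|\le r). \tag{5.1}
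$$
This allows us to use several values of $r$ at the same point $z$.

### 5.2. The estimate on a large set

Let $\eta=\eta(a)=(m/\varphi(a))^{1/2}$, which is $o(1)$. Let $\Lambda$ be as in Proposition 3.2. Denote by $G_a$ the set of $z\in D(a,\rho)$ such that $\Lambda(z)\le\eta\nu$ and
$$
\int_{[z,\zeta]}\Lambda\,|dw|\le\eta\nu|z-\zeta|\qquad(\zeta\in[0,z],\ |z-\zeta|\le\rho).
$$
Apply the weak type $(1,1)$ maximal inequality on each ray through the origin, and integrate in the angle. This gives
$$
\int_{D(a,\rho)\setminus G_a}dA\lesssim\frac1{\eta\nu}\int_{D(a,2\rho)}\Lambda\,dA\lesssim\frac{m\rho}{\eta\nu}\lesssim\eta\rho^2. \tag{5.2}
$$

**Proposition 5.1.** *There is $C_1$ such that $X\le C_1\gamma$ on $G_a$ whenever $|a|$ is close to $1$.*

*Proof.* Let $z\in G_a$ and $|z|\le r<1$. For $0\le t\le1$, put $s=|z|(1-t)$. By convexity, $\varphi(r)-\varphi(tr)$ is nondecreasing in $r$. So (2.2) and Lemma 2.1 a) give
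$$
|q_r(t)|\lesssim e^{-\frac34(\varphi(z)-\varphi(tz))}\le e^{-\frac38\nu\min\{s,\rho\}} .
$$

If $s\le\rho$ and $\eta\le1/16$, then
$$
\Gamma(z,tz)-1\le e^{\eta(n+\nu s)}-1\lesssim\eta\,e^{\nu s/8}.
$$
Hence, by (3.2),
$$
|K(z,tz)-P(z,tz)|\lesssim\eta\nu\,(X(z)+1)\,e^{3\nu s/16}.
$$
If $s>\rho$, we use $|K|+|P|\lesssim e^{2m}$ and $\nu\rho=c\varphi(a)$. Integrating over both ranges, we find
$$
|z|\int_0^1|K(z,tz)-P(z,tz)|\,|q_r(t)|\,dt\lesssim\eta\,(X(z)+1)+e^{2m-3c\varphi(a)/8}=o(1)(X(z)+1). \tag{5.3}
$$

For $l=0,\dots,n$, choose $r_l$ with $\nu(r_l)=(l+3)\nu$. Then $r_l>|z|$, because $\nu(z)\le2\nu$. By (5.1), (5.3) and (2.3),
$$
\Big|\sum_{k=0}^n\frac{a_k(z)z^k}{\nu^k}\,(l+3)^{-k}\Big|\le\gamma+o(1)(X(z)+1)\qquad(0\le l\le n).
$$
The Vandermonde matrix $((l+3)^{-k})_{l,k}$ is invertible. Also $|z|\simeq1$ and $\nu(z)\simeq\nu$. Therefore $X(z)\le C\gamma+o(1)(X(z)+1)$, and the proposition follows. ∎

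### 5.3. Absorption

Let $Y=\log^+(X/(C_1\gamma))$. Since each $a_k$ belongs to $\mathcal E_\varphi$, we have $Y=o(\varphi)$. By Proposition 5.1, $Y=0$ on $G_a$.

Each $\log|a_k|$ is subharmonic, and $|a_k|\le2^n\nu^kX$ on $D(a,\rho)$. Averaging over this disc and using (5.2), we obtain
$$
Y(a)\le n\log2+C\eta(a)\sup_{D(a,\rho)}Y\qquad(r_0\le|a|<1). \tag{5.4}
$$
In other words, $X(a)$ is controlled by a small fractional power of $X^*(a)$. We increase $r_0$ so that $C\eta(a)\le\frac14$ in (5.4).

For $\delta>0$, the number $N_\delta=\sup_{\mathbb D}Y/(1+\delta\varphi)$ is finite. Since $\varphi\le2\varphi(a)$ on $D(a,\rho)$, estimate (5.4) gives
$$
N_\delta\le\max\Big\{\sup_{|z|\le r_0}Y,\ n\log2+\tfrac12N_\delta\Big\}.
$$
So $N_\delta$ is bounded independently of $\delta$. Letting $\delta\to0$, we see that $Y$ is bounded.

Now (5.4) and $\eta(a)\to0$ give $\limsup Y\le n\log2$. Thus $X$ is bounded and $\limsup X\le2^nC_1\gamma$. As $\gamma>\|L\|_e$ was arbitrary, Theorem 1.1 is proved. ∎

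### 5.4. Proof of Corollary 1.2

**Lemma 5.2.** *If $u,v\in\mathcal E_\varphi$ and $|uv|\lesssim\nu^k$ on $\mathbb D$, where $k\ge0$, then $|u(a)v'(a)|=o(\nu(a)^{k+1})$.*

*Proof.* Define $m$ as in Section 3 for the kernel $u(z)v(\zeta)$. Choose $|t|=e^{-2m}$ so that $|v(a)+t|\ge e^{-2m}$. Lemma 3.1, applied to $v+t$, shows that on $D(a,\rho)$
$$
|uv'|\le\Lambda|u(v+t)|\lesssim\Lambda\nu^k .
$$
Averaging over this disc gives $|u(a)v'(a)|\lesssim\nu^km/\rho$. Now use (3.1). ∎

In the word $L$, replace each letter $S_{g_j}$ by $M_{g_j}-T_{g_j}-g_j(0)\delta_0$, and expand. The terms containing $\delta_0$ add up to an operator $f\mapsto f(0)b$ with $b\in\mathcal E_\varphi$. The other terms add up to
$$
\sum_J(-1)^{|J|}L_J .
$$
Here $J$ runs over the sets of positions occupied by letters of type $S$. The word $L_J$ has $T_{g_j}$ at the positions $j\in J$, and $M_{g_j}$ at the other such positions.

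Let $If(z)=\int_0^zf$ and $k=n+|J|$. Then
$$
L_J=M_{w_0}IM_{w_1}\cdots IM_{w_k},\qquad w_0w_1\cdots w_k=\sigma_{L_J}.
$$
By Proposition 2.2, $L_J\in\mathscr A_k$. If $k\ge1$, its kernel is an iterated integral equal to
$$
\sigma_{L_J}(z)\frac{(z-\zeta)^{k-1}}{(k-1)!}+O(|z-\zeta|^k).
$$
So, for every $k\ge0$, the coefficients of $L_J$ of index less than $k$ vanish, and the one of index $k$ is $\sigma_{L_J}$. In particular, the coefficient of $L$ of index $n$ is $\sigma_{L_\emptyset}=\sigma_L$.

If $L$ is bounded, Theorem 1.1 therefore gives $|\sigma_L|\lesssim\nu^n$.

Conversely, assume this inequality. Repeated use of Lemma 5.2 gives $|\sigma_{L_J}|=o(\nu^{n+|J|})$ for $J\ne\emptyset$. By Theorem 1.1, these $L_J$ are compact, while $L_\emptyset$ is bounded with essential norm comparable to $\limsup|\sigma_L|/\nu^n$. ∎

## 6. Proof of Theorem 1.3 and Corollary 1.4

In this section all operator norms refer to $H^2$. By Hardy's inequality [8, Section 3.6], if $f,w\in H^2$, then $I(fw)$ is continuous on $\overline{\mathbb D}$ and
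$$
\|I(fw)\|_\infty\le\pi\|f\|_2\|w\|_2. \tag{6.1}
$$
Also, $|\widehat{fw}(k)|^2\le\|f\|_2^2\sum_{j\le k}|\hat w(j)|^2$. Summing against $(k+1)^{-2}$ and using dominated convergence, we obtain
$$
w_i\to0\text{ weakly in }H^2\quad\Longrightarrow\quad\|IM_{w_i}\|\to0. \tag{6.2}
$$
Finally, $U_rf\to0$ weakly as $r\to1^-$, for every $f\in H^2$. This is clear for polynomials, and follows in general by density.

**Lemma 6.1.** *Let $\ell_1,\dots,\ell_d$ be bounded functionals on $H^2$, and let $\delta>0$. For every $r$ close enough to $1$, there are $w\in\mathcal H(\overline{\mathbb D})$ and distinct points $\xi_1,\dots,\xi_d\in\mathbb T$ such that $\|IM_w\|\le\delta$ and*
$$
|I(fw)(\xi_i)-\ell_i(U_r^{-1}f)|\le\delta\|f\|_2\qquad(f\in H^2,\ 1\le i\le d).
$$

*Proof.* Fix distinct points $\zeta_0=-1,\zeta_1,\dots,\zeta_d$, in this order, on a proper subarc of $\mathbb T$. For a polynomial $v$, put $\ell_i^v(f)=\int_{-1}^{\zeta_i}fv\,dz$.

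We claim that the tuples $(\ell_1^v,\dots,\ell_d^v)$ are dense in $((H^2)^*)^d$. Suppose that $f_1,\dots,f_d\in H^2$ satisfy $\sum_i\ell_i^v(f_i)=0$ for every $v$. Let $\Phi=\sum_{j\ge i}f_j$ on the arc from $\zeta_{i-1}$ to $\zeta_i$, for $1\le i\le d$, and let $\Phi=0$ on the rest of $\mathbb T$. Then $\int_{\mathbb T}\Phi v\,dz=0$ for all polynomials $v$, so $\Phi\in H^2$.

Since $\Phi$ vanishes on an arc, $\Phi=0$. Hence each function $\sum_{j\ge i}f_j$ vanishes on an arc, and so all the $f_j$ are zero. The claim follows from the Hahn–Banach theorem.

Choose $v$ with $\|\ell_i^v-\ell_i\|\le\delta/2$ for all $i$. Put $w=U_rv$ and $\xi_i=\phi_r^{-1}(\zeta_i)$. A change of variables gives
$$
I(w\,U_rf)(\xi_i)=\int_{-r}^{\zeta_i}fv\,dz=\ell_i^v(f)-\int_{-1}^{-r}fv\,dx .
$$
The last integral is $O(\sqrt{1-r})\|f\|_2$, because $|f(x)|\le(1-x^2)^{-1/2}\|f\|_2$. Finally, $\|IM_w\|\to0$ as $r\to1^-$, by (6.2). ∎

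**Proof of Theorem 1.3.** Write $\|A_kf\|_2^2=\sum_{i=1}^{d_k}|\ell_{k,i}(f)|^2$, with bounded functionals $\ell_{k,i}$. Let $\mathsf B(g,h)$ denote either of the operators
$$
M_gT_h\qquad\text{and}\qquad T_gT_h=M_gT_h-IM_{gh'}.
$$

We construct $g_k,h_k\in\mathcal H(\overline{\mathbb D})$ and an orthonormal system $(e_{k,i})$ in $\mathcal H(\overline{\mathbb D})$ by induction on $k$. Let $G_k=g_1+\dots+g_k$ and $H_k=h_1+\dots+h_k$, with $G_0=H_0=0$. Put $\varepsilon_k=2^{-k}\varepsilon/3$. At step $k$ we make three choices, in this order.

*First choice.* By (6.1), $\|\mathsf B(g,H_{k-1})\|\le2\pi\|g\|_2\|H_{k-1}'\|_\infty$. Choose $t>0$ with $td_k\le2^{-k}$, and so small that
$$
\|\mathsf B(g,H_{k-1})\|\le\varepsilon_k\qquad\text{whenever }\|g\|_2\le td_k .
$$

*Second choice.* Apply Lemma 6.1 to $\ell_{k,1},\dots,\ell_{k,d_k}$, with a parameter $\delta\le\varepsilon_k/(2d_k)$. This produces $r_k$, $w$ and points $\xi_i$. Put $h_k=t^{-1}Iw$, so that $\|T_{h_k}\|\le\delta/t$. Since $M_{G_{k-1}}$ and $T_{G_{k-1}}$ are bounded, we can take $\delta$ so small that
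$$
\|T_{h_k}\|\le2^{-k},\qquad\|\mathsf B(G_{k-1},h_k)\|\le\varepsilon_k .
$$
Let $\Pi_k$ be the orthogonal projection onto $U_{r_k}(\ker A_k)^\perp$. Taking $r_k$ close to $1$, we also ensure that $\|\Pi_j\Pi_k\|\le4^{-k}$ for $j<k$.

*Third choice.* Let $\kappa_i$ be the normalized Szegő kernel at $\tau\xi_i$, and put $g_k=t\sum_i\kappa_i$. Then $\|g_k\|_2\le td_k$. As $\tau\to1^-$, the following hold.

- The functions $F=I(fw)$ with $\|f\|_2\le1$ are uniformly Hölder continuous of order $\frac12$ on $\mathbb T$, and $|\kappa_i|^2$ is the Poisson kernel at $\tau\xi_i$. So $\|\kappa_i(F-F(\xi_i))\|_2\to0$, uniformly in $f$.
- By (6.2), $\|IM_{g_kh_k'}\|\to0$.
- Each $\kappa_i$ tends weakly to $0$, and $\langle\kappa_i,\kappa_j\rangle\to0$ for $i\ne j$. So the Gram–Schmidt process extends the system built so far by vectors $e_{k,i}$ with $\|e_{k,i}-\kappa_i\|_2\to0$.

Since $M_{g_k}T_{h_k}f=\sum_i\kappa_iF$, we can fix $\tau$ so that
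$$
\Big\|\mathsf B(g_k,h_k)f-\sum_i\ell_{k,i}(U_{r_k}^{-1}f)\,e_{k,i}\Big\|_2\le\varepsilon_k\|f\|_2\qquad(f\in H^2).
$$
This completes step $k$.

By bilinearity,
$$
\mathsf B(G_k,H_k)f=\sum_{j\le k}\sum_i\ell_{j,i}(U_{r_j}^{-1}f)\,e_{j,i}+R_kf,\qquad\|R_k-R_{k-1}\|\le2^{-k}\varepsilon,
$$
with $R_0=0$. So $R_k$ converges to an operator $R$ with $\|R\|\le\varepsilon$.

Since $h_k=T_{h_k}1$, the series $g=\sum g_k$ and $h=\sum h_k$ converge in $H^2$. Let $L=\mathsf B(g,h)$. Then $(L-R)f$ is the locally uniform limit of the orthonormal sums above.

If the coefficients of these sums are square summable, then
$$
\|(L-R)f\|_2^2=\sum_k\|A_kU_{r_k}^{-1}f\|_2^2 .
$$
Conversely, suppose that $(L-R)f\in H^2$. Pairing with $e_{k,i}\in\mathcal H(\overline{\mathbb D})$ commutes with locally uniform limits, so Bessel's inequality shows that the coefficients are square summable. This proves (1.3).

If $L$ is bounded, (1.3) gives $\sup_k\|A_k\|<\infty$. For the converse, note that $\sum_{k\ne j}\|\Pi_j\Pi_k\|\le1$ for each $j$. Schur's test gives $\sum_k\|\Pi_kf\|_2^2\le2\|f\|_2^2$. Since $\|A_kU_{r_k}^{-1}f\|_2\le\|A_k\|\,\|\Pi_kf\|_2$, estimate (1.3) shows that $L$ is bounded whenever $\sup_k\|A_k\|<\infty$. ∎

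**Proof of Corollary 1.4.** If the conclusion fails, there are finite rank operators $A_k$ with $\|A_k\|\ge k$ and $\sup_{\mathcal F}\|A_kf\|_2\le2^{-k}$. Apply Theorem 1.3 with $\varepsilon=1$. Since $U_r^{-1}=U_{-r}$ preserves $\mathcal F$, we obtain an unbounded operator $T_gT_h$ with $\sup_{\mathcal F}\|T_gT_hf\|_2\le2$. This is a contradiction.

The unimodular multiples of the normalized Szegő kernels form an invariant family. For the operator $Af=\hat f(j)$, of norm one, the supremum over this family is $\sup_rr^j\sqrt{1-r^2}$. This tends to $0$ as $j\to\infty$, which proves the last assertion. ∎

## 7. Examples

**Two unbounded factors.** By Corollary 1.2, for $g,h\in\mathcal E_\varphi$ the product $T_gT_h$ is bounded on $A^p_{\omega_p}$ if and only if $|g'h'|\lesssim(1+\varphi')^2$. For instance, take
$$
\varphi(r)=\frac1{1-r},\qquad g'(z)=\Big(\frac{1+z}{1-z}\Big)^3,\qquad h'=\frac1{g'}.
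$$
Then $T_g$ and $T_h$ are unbounded, but $T_gT_h$ is compact.

**A commutator.** The operator $T_gT_h-T_hT_g$ has kernel
$$
g(z)h'(\zeta)-h(z)g'(\zeta)+(hg'-gh')(\zeta).
$$
It belongs to $\mathscr A_3$, with $a_0=a_1=a_2=0$ and $a_3=g''h'-g'h''$. By Theorem 1.1, it is bounded if and only if $|g''h'-g'h''|\lesssim(1+\varphi')^3$.

We finish by showing that the hypothesis of minimal type cannot be weakened to small type.

**Proposition 7.1.** *For every $\varphi$ and every $\varepsilon>0$ there is $g\in\mathcal H(\mathbb D)$ with $|\log|g||\le\varepsilon\varphi$ and the following property. For large $k$, the word $L=M_g^k\,T_z\,M_{1/g}^k$, which has $\sigma_L=1$, is unbounded on every $A^p_{\omega_p}$.*

*Proof.* Let $c_j=\min_{0<r<1}\varphi(r)r^{-j}$, and let the minimum be attained at $r_j$. The quotient $c_jr^j/\varphi(r)$ is at most $1$, with equality at $r_j$. It tends to $0$ as $r\to1^-$ for fixed $j$. It also tends to $0$ locally uniformly as $j\to\infty$, because $c_jr^j\le\varphi(r')(r/r')^j$ for $r<r'<1$. In particular $r_j\to1$.

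We can therefore choose $j_1<j_2<\cdots$ and disjoint intervals $J_i\subset[0,1)$ such that $c_{j_i}r^{j_i}\le2^{-i}\varphi(r)$ for $r\notin J_i$. The function $G(z)=\sum_ic_{j_i}z^{j_i}$ then satisfies
$$
|G|\le2\varphi,\qquad G(r_{j_i})\ge\varphi(r_{j_i}).
$$

Put $g=e^{\varepsilon G/2}$. At the points $r=r_{j_i}$,
$$
L1(r)=g(r)^k\int_0^rg(s)^{-k}\,ds\ge c_{k,\varepsilon}\,e^{k\varepsilon\varphi(r)/2},
$$
with $c_{k,\varepsilon}>0$ independent of $i$. If $k\varepsilon>2$, Lemma 2.4 shows that $L1\notin A^p_{\omega_p}$. ∎
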